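\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A heat flow proof of the regularity estimate for discretized non-linear continuity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ben Belgacem and Jabin on the logarithmic regularity of monotone schemes for non-linear continuity equations with a Sobolev velocity. The commutator is computed by letting the velocity and the level sets of the density evolve together under the heat equation. It is then bounded by an elementary energy inequality, with no frequency decomposition, maximal function or singular integral. The argument also widens the range of exponents and reduces the discretization error.
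\end{abstract}

\section{Introduction}

\subsection{The model}
This note concerns explicit monotone schemes for
\begin{equation}\label{pde}
\partial_t u+\dv\big(a\,f(u)\big)=0,\qquad t\ge0,\ x\in\R^d,
\end{equation}
where $f$ is Lipschitz and $a(t,\cdot)\in W^{1,p}$. For $f(u)=u$ this is the linear equation of DiPerna and Lions \cite{DL}. For constant $a$ it is a scalar conservation law. A regularity estimate for \eqref{pde} must therefore survive both mixing and shocks.

Ben Belgacem and Jabin found such an estimate for schemes on Cartesian grids. Their main theorem \cite[Theorem 3]{BJ19} controls a logarithmic amount of regularity in $L^1$, uniformly in the mesh size, and is the source of their compactness result. We give a simpler proof of that theorem. References to \cite{BJ19} are to its arXiv version.

\subsection{Explicit regularity estimates, and the method of this note}
Logarithmic estimates for Sobolev fields go back to Crippa and De Lellis \cite{CD}, who worked along characteristics. The approach by singular kernels, which applies to \eqref{pde}, was introduced in \cite{BJ13} and refined in \cite{BJ19}. Sharper bounds for linear incompressible transport are proved in \cite{Le,BN,MS,HS,BCDJ}. For linear upwind schemes, \cite{SS} gives rates in a weak distance and \cite{JZ} treats non-Cartesian meshes.

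The proof in \cite{BJ19} writes $a(x)-a(y)$ as an average over curves, isolates several cancellations, and exploits them by a Littlewood--Paley decomposition. It then transfers the result to the grid through an interpolated field, whose divergence has to be bounded by the discrete one.

We keep the doubling of variables and the use of level sets from \cite{BJ13,BJ19}, and replace the rest by the heat semigroup $P_s$. The idea of using $P_s$ here comes from Ambrosio and Trevisan \cite{AT} and from Bru\'e, Colombo, De Philippis and Johansson \cite{BCDJ}; see Section \ref{sec:relation}. Two further observations make the proof short.
\begin{itemize}
\item If the velocity is also evolved by the heat flow, the commutator reduces to a single remainder and a term containing $\dv P_sa$. The scheme controls this smoothed divergence directly, so no field with bounded divergence has to be built.
\item The remainder is bounded, for all scales and levels at once, by the decay of one explicit functional.
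\end{itemize}
Besides basic properties of $P_s$, we use only Hardy's inequality.

\section{The numerical scheme and the main result}

\subsection{The class of schemes}
The mesh size is $0<\delta x\le1/2$, the time step is $\delta t>0$, and $e_1,\dots,e_d$ is the standard basis of $\Z^d$. We write $p^*=p/(p-1)$ and
\[
\|g\|_{l^p}^p=\delta x^d\sum_{i\in\Z^d}|g_i|^p,\qquad
\|a\|_{d,W^{1,p}}^p=\delta x^d\sum_{i\in\Z^d}\sum_{k=1}^d\Big|\frac{a_{i+e_k}-a_i}{\delta x}\Big|^p .
\]
Given velocities $a^n_m\in\R^d$ and data $u^0\in l^1$, the scheme is
\begin{equation}\label{scheme}
\begin{gathered}
u_i^{n+1}=\sum_{m\in\Z^d}b_{i-m}(a^n_m,u^n_m),\\
b_l(a,U)=U\,\mathbb I_{l=0}+\frac{\delta t}{\delta x}\sum_{k=1}^d\big(F^k_{l+e_k}(a,U)-F^k_l(a,U)\big).
\end{gathered}
\end{equation}
The variable $U$ runs over $\R$, or over $\R_+$ for non-negative densities. The fluxes $F^k_l$ may change with $n$. There are four assumptions.

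\medskip\noindent\emph{Monotonicity.} We have $b_l(a,0)=0$, and
\begin{equation}\label{mono}
U\mapsto b_l(a,U)-\tfrac12U\,\mathbb I_{l=0}\quad\text{is non-decreasing for every $l$.}
\end{equation}
\emph{Normalization.} With absolute convergence,
\begin{equation}\label{norm}
\sum_lF^k_l(a,U)=a^kf(U).
\end{equation}
\emph{Discrete divergence.} For some bounded $D^n_i$, some function $\tilde f$ and all $U$,
\begin{equation}\label{div}
\sum_mb_{i-m}(a^n_m,U)=U+\delta t\,D^n_i\,\tilde f(U).
\end{equation}
Here $f$ and $\tilde f$ are $L$-Lipschitz, normalized by $f(0)=\tilde f(0)=0$.

\medskip\noindent\emph{Moments.} For some $0<\gamma\le1$ and $M$, and all $n$, $k$ and $j\in\Z^d$,
\begin{equation}\label{mom}
\delta x^d\sum_{i,m}|i-m|^\gamma\Big(|F^k_{i-m}(a^n_m,u^n_{m+j})|+|F^k_{i-m}(a^n_m,u^n_{i+j})|\Big)\le ML\,\|a^n\|_{l^p}\|u^n\|_{l^{p^*}}.
\end{equation}
The signs are those of \cite{BJ19}; they correspond to the velocity $-a$ in \eqref{pde}, which is immaterial. The $b_l(a,U)$ have the sign of $U$ and add up to $U$, so every $u^n$ lies in $l^1\subset l^\infty$.

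Fix a smooth $\phi\ge0$, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$, and let $K_h(z)=\phi(z)(|z|+h)^{-d}$. For $\alpha>0$ and $\theta\in\R$, the semi-norms are defined by
\begin{gather*}
Q_{h,p}(g)=\delta x^{2d}\sum_{i,j}K_h\big((i-j)\,\delta x\big)\,|g_i-g_j|^p,\\
\|g\|_{\alpha,p,\theta}^p=\sup_{\delta x^\alpha\le h\le1/2}|\log h|^{-\theta}\,Q_{h,p}(g).
\end{gather*}

\subsection{Main result}
\begin{thm}\label{main}
Let $1<p\le2$, $\alpha>0$ and $\theta\ge0$. Let $u^n$ solve \eqref{scheme} under the assumptions \eqref{mono}--\eqref{mom}, and put $\Lambda=\max_{m<n}\|D^m\|_{l^\infty}$. Then
\[
\begin{split}
\|u^n\|_{\alpha,1,\theta}\le C\,e^{2L\Lambda\,n\,\delta t}\Big[\|u^0\|_{\alpha,1,\theta}
&+L\,\delta t\sum_{m<n}\|u^m\|_{l^{p^*}}\Big(\|a^m\|_{d,W^{1,p}}\\
&+\|D^m\|_{\alpha,p,p(\theta-1/p^*)}+\delta x^{\gamma-\alpha}\|a^m\|_{l^p}\Big)\Big],
\end{split}
\]
where $C$ depends only on $d$, $p$, $\theta$, $\phi$ and $M$.
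\end{thm}

\begin{rem}
This is \cite[Theorem 3]{BJ19} with three improvements. That theorem requires $\theta\ge1-1/p$. It has the larger error factor $\delta x^{\gamma-\alpha-\alpha\theta}$. It also multiplies the Sobolev norm of $a^m$ by $\|u^m\|_{l^q}$ with $q>p^*$. On a grid of bounded volume this norm controls $\|u^m\|_{l^{p^*}}$. On an unbounded grid the embedding used in \cite{BJ19} needs the norm of $l^1\cap l^q$, which controls it as well.
\end{rem}

\begin{rem}
Some displays in \cite{BJ19} have to be read as they are used in the proof there, and we have done so.

(i) The Sobolev norm is built from difference quotients. The semi-norm involves $h\ge\delta x^\alpha$, the weight $|\log h|^{-\theta}$ and $p$-th powers. The hypothesis on $\tilde f$ is used as $L\le C\|f'\|_{L^\infty}$.

(ii) The moment condition is printed as a bound, by the right side of \eqref{mom}, on $\sum_m|i-m|^\gamma|F^k_{i-m}(a^n_m,u^n_m)|$. The proof sums over both ends of the flux and also evaluates it at the density of other cells, which \eqref{mom} makes explicit. On a grid of bounded volume, the printed condition for arbitrary densities implies \eqref{mom}: apply it to a translate of $u^n$ and to the constant $u^n_{i+j}$, and sum over $i$. On any grid, \eqref{mom} follows from H\"older's inequality if $|F^k_l(a,U)|\le c_lL|a||U|$ with $\sum_l|l|^\gamma c_l<\infty$.

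(iii) No constants are displayed outside the exponential in \cite{BJ19}, although the proof produces some. We state the bound with an overall factor $C$. In front of the initial data, this factor comes only from a change of kernel. For the equivalent Gaussian version of the semi-norm it equals $1$; see \eqref{final}.
\end{rem}

\section{The commutator estimate}

\subsection{The estimate}
Let $G_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$ and $P_sg=G_s*g$. For $u\in L^1\cap L^\infty(\R^d)$, the Kruzhkov flux is
\[
\Phi(x,y)=\sgn\big(u(x)-u(y)\big)\,\big(f(u(x))-f(u(y))\big).
\]
We consider the commutator at time $s$ and a correction for the divergence:
\begin{align*}
A_s&=\iint\nabla G_{2s}(x-y)\cdot\big(a(x)-a(y)\big)\,\Phi(x,y)\,dx\,dy,\\
B_s&=\iiint G_s(z-x)\,G_s(z-y)\,\dv P_sa(z)\,\Phi(x,y)\,dx\,dy\,dz .
\end{align*}

\begin{prop}\label{comm}
If $1<p\le2$, $a\in W^{1,p}(\R^d;\R^d)$ and $f$ is $L$-Lipschitz, then
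\[
\int_0^\infty|A_s+B_s|\,\frac{ds}{s}\le C_p\,L\,\|\nabla a\|_{L^p}\|u\|_{L^{p^*}}.
\]
\end{prop}

\subsection{Relation with earlier commutator estimates}\label{sec:relation}
The commutator of \cite{DL} was quantified in \cite{BJ19}, with a loss of $|\log h|^{1/2}$ when $\nabla a\in L^p$. For linear incompressible transport, estimates without loss were derived in \cite{Le,HS} from the singular integral bounds of \cite{SSS}.

The closest result to Proposition \ref{comm} is \cite[Theorem 1.1]{BCDJ}, which also concerns the linear incompressible case. Its authors integrate the heat flow identity of \cite{AT} against $ds/s$, and conclude by Hilbert's inequality and the square function theorem. We follow the same plan with a different identity, based on the carr\'e du champ formula \cite{BGL}, in which $a$ is smoothed too.

The square function theorem is replaced by Lemma \ref{energy} below. That lemma is a form of the classical vector-valued Littlewood--Paley inequality \cite{St}. Its direct proof uses the Bellman function and heat flow method of \cite{NT,PV}.

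\subsection{A technical lemma}
Let $\chi^\xi$ be the indicator function of $\{u>\xi\}$ if $\xi>0$, and of $\{u<\xi\}$ if $\xi<0$. Then
\begin{equation}\label{layer}
|u|=\int_\R\chi^\xi\,d\xi,\qquad \Phi(x,y)=\int_\R f'(\xi)\,|\chi^\xi(x)-\chi^\xi(y)|\,d\xi .
\end{equation}
Put $v_s=P_s\chi^\xi$, leaving the dependence on $\xi$ implicit, and $\Gamma_s=\int_\R|\nabla v_s|^2\,d\xi$.

\begin{lem}\label{energy}
If $1<p\le2$ and $0\le\psi\in L^p$, then
\[
\int_0^\infty\!\!\int(P_s\psi)\,\Gamma_s\,dx\,ds\le C_p\|\psi\|_{L^p}\|u\|_{L^{p^*}}.
\]
\end{lem}

\begin{proof}
Write $r=p^*$. By monotone convergence we may take $\psi$ bounded with compact support. Both sides are homogeneous of degree one in $\psi$ and in $u$, so assume $\|\psi\|_{L^p}=\|u\|_{L^r}=1$. Set $w=P_s\psi>0$ and $Z=\int_\R v_s^2\,d\xi$. Then
\[
0\le Z\le P_s|u|,\qquad \partial_sZ=\Delta Z-2\Gamma,\qquad |\nabla Z|^2\le4Z\Gamma .
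\]
For $s>0$, $w$ has Gaussian decay, and $Z$ and its derivatives are bounded and integrable. Integrating by parts,
\begin{gather*}
\frac d{ds}\int wZ=-2\int w\Gamma-2\int\nabla w\cdot\nabla Z,\\
\frac d{ds}\int w^p=-p(p-1)\int w^{p-2}|\nabla w|^2,\qquad
\frac d{ds}\int Z^r\le-2r\int Z^{r-1}\Gamma .
\end{gather*}
Since $p\le2$, we have $w^{2-p}Z\le w$ where $Z\le w^{p-1}$, and $w^{2-p}Z\le Z^{r-1}$ elsewhere. Hence
\[
2|\nabla w||\nabla Z|\le4w^{p-2}|\nabla w|^2+w^{2-p}Z\Gamma\le4w^{p-2}|\nabla w|^2+w\Gamma+Z^{r-1}\Gamma .
\]
It follows that
\[
Y(s)=\int\Big(wZ+\frac4{p(p-1)}\,w^p+\frac1{2r}\,Z^r\Big)dx\qquad\text{satisfies}\qquad Y'\le-\int w\Gamma .
\]
As $\|w\|_{L^p}\le1$ and $\|Z\|_{L^r}\le1$, we have $0\le Y\le C_p$. Integrating in $s$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{comm}}
Fix $s$ and $\xi$. Write $\chi=\chi^\xi$ and $a_\sigma=P_\sigma a$, and define
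\[
J(\sigma)=\int(1-2v_\sigma)\,a_\sigma\cdot\nabla v_{2s-\sigma}\,dx,\qquad0\le\sigma\le s .
\]
The three factors lie in $L^\infty$, $L^p$ and $L^{p^*}$, and so do their derivatives when $\sigma>0$. Thus $J$ is continuous on $[0,s]$ and differentiable inside.

Because $|\chi(x)-\chi(y)|=\chi(x)+(1-2\chi(x))\chi(y)$, we have
\begin{align*}
\iint\nabla G_{2s}(x-y)\cdot a(x)\,|\chi(x)-\chi(y)|\,dx\,dy&=J(0),\\
\iint G_s(z-x)\,G_s(z-y)\,|\chi(x)-\chi(y)|\,dx\,dy&=2v_s(z)\big(1-v_s(z)\big).
\end{align*}
Also $\int v_s(1-v_s)\dv a_s=-J(s)$. By \eqref{layer} and the symmetry in $x$ and $y$,
\[
A_s+B_s=2\int_\R f'(\xi)\,\big(J(0)-J(s)\big)\,d\xi .
\]
Both $1-2v_\sigma$ and $a_\sigma$ solve the heat equation, while $\nabla v_{2s-\sigma}$ solves it backwards. Therefore
\[
J'(\sigma)=\int(\partial_\sigma-\Delta)\big[(1-2v_\sigma)a_\sigma\big]\cdot\nabla v_{2s-\sigma}
=4\sum_k\int\partial_kv_\sigma\;\partial_ka_\sigma\cdot\nabla v_{2s-\sigma}.
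\]
Let $w_\sigma=P_\sigma|\nabla a|\ge|\nabla a_\sigma|$ and $I(\sigma)=\int w_\sigma\Gamma_\sigma\,dx$. Jensen's inequality gives $\Gamma_{2s-\sigma}\le P_{s-\sigma}\Gamma_s$, so that $\int w_\sigma\Gamma_{2s-\sigma}\le I(s)$. By Cauchy--Schwarz in $(x,\xi)$,
\[
|A_s+B_s|\le8L\,\sqrt{I(s)}\int_0^s\sqrt{I(\sigma)}\,d\sigma .
\]
Hardy's inequality \cite[Theorem 327]{HLP} states that $\|s^{-1}\int_0^sg\|_{L^2(0,\infty)}\le2\|g\|_{L^2(0,\infty)}$. With $g=\sqrt I$ it yields
\[
\int_0^\infty|A_s+B_s|\,\frac{ds}s\le16L\int_0^\infty I(s)\,ds ,
\]
and Lemma \ref{energy} with $\psi=|\nabla a|$ concludes. \qed

\section{The semi-norms in terms of the heat kernel}
From now on $\eps=\delta x$ and $\tau=\delta t$. A grid function $g$ is identified with the function equal to $g_i$ on the cube of side $\eps$ centered at $\eps i$. Set
\[
E_{s,p}(g)=\iint G_{2s}(x-y)\,|g(x)-g(y)|^p\,dx\,dy,\qquad S_{h,p}(g)=\int_h^1E_{s,p}(g)\,\frac{ds}s .
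\]
Stopping at $s=h$ means stopping at the length $\sqrt h$ rather than $h$. This costs only a constant, and it explains the smaller discretization error.

\begin{prop}\label{equiv}
Let $\eps\le h\le1/2$ and $1\le p\le2$. Then $S_{h,p}(g)\le C\,Q_{h,p}(g)$. If $g\in l^1$, then also $Q_{h,1}(g)\le C\,S_{h,1}(g)$.
\end{prop}

\begin{proof}
The function $\omega(j)=\|g_{\cdot+j}-g\|_{l^p}$ is subadditive, and $Q:=Q_{h,p}(g)=\eps^d\sum_jK_h(\eps j)\,\omega(j)^p$. If $\eps|j|\le1/2$, average $\omega(j)^p\le2\omega(i)^p+2\omega(j-i)^p$ over $\eps|i|\le1/2$ to get $\omega(j)^p\le CQ$. Any $j$ is a sum of at most $C(1+\eps|j|)$ such vectors, so
\begin{equation}\label{tail}
\omega(j)^p\le C(1+\eps|j|)^p\,Q\qquad\text{for all }j\in\Z^d.
\end{equation}
Direct integration gives
\[
c\,\frac{\mathbb I_{|z|\le2+\sqrt d}}{(|z|+h)^d}\le\int_{h^2}^1G_{2s}(z)\,\frac{ds}s\le C\,\frac{e^{-|z|^2/16}}{(|z|+h)^d}.
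\]
Moving $z$ by at most $\sqrt d\,\eps$ changes $|z|+h$ by a bounded factor. Hence
\[
c\,Q\le\int_{h^2}^1E_{s,p}(g)\,\frac{ds}s\le C\eps^d\sum_j\frac{e^{-|\eps j|^2/32}}{(\eps|j|+h)^d}\,\omega(j)^p\le CQ,
\]
where the terms with $\eps|j|>1$ are bounded by \eqref{tail}. This proves the first claim.

For the second, the level sets $\chi^\xi$ of $g$ give $E_{s,1}(g)=2\int_\R\big(\|\chi^\xi\|_{L^1}-\|P_s\chi^\xi\|_{L^2}^2\big)d\xi$, which is non-decreasing in $s$. The intervals $[h^2,h]$ and $[h,1]$ have the same measure for $ds/s$. Thus $\int_{h^2}^1E_{s,1}(g)\,ds/s\le2S_{h,1}(g)$.
\end{proof}

\section{The numerical scheme: proof of Theorem \ref{main}}
We may assume that the right side in the theorem is finite. We study one time step, writing $u,a,D$ for $u^n,a^n,D^n$ and $E_s$ for $E_{s,1}$. Let $\bar a(x)$ be the mean of $a$ over the cube of side $\eps$ centered at $x$. Each $\partial_k\bar a$ is an average of difference quotients of $a$, and $\bar a-a$ is an average of increments between adjacent cells, so
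\begin{equation}\label{abar}
\|\nabla\bar a\|_{L^p}+\eps^{-1}\|\bar a-a\|_{L^p}\le C\|a\|_{d,W^{1,p}}.
\end{equation}
Below, $A_s$ and $B_s$ are formed with $\bar a$ and $u$.

\bigskip\noindent\textbf{Step 1: the scheme tested against a Gaussian.}
Define $T_s$ and the consistency error $R_s$ by
\begin{equation}\label{TR}
\begin{split}
T_s(x,y,U)&=\frac1\tau\Big(\sum_lb_l(a(x),U)\,G_s(x+\eps l-y)-U\,G_s(x-y)\Big)\\
&=-f(U)\,\bar a(x)\cdot\nabla G_s(x-y)+R_s(x,y,U).
\end{split}
\end{equation}
We claim that, if $U=u(x)$ or if $U=u(y+\zeta)$ with $\zeta\in\R^d$ fixed, then
\begin{equation}\label{cons}
\iint|R_s(x,y,U)|\,dx\,dy\le\eta(s):=CL\|u\|_{l^{p^*}}\Big(\frac{\eps}{s^{1/2}}\,\|a\|_{d,W^{1,p}}+\frac{\eps^\gamma}{s^{(1+\gamma)/2}}\,\|a\|_{l^p}\Big).
\end{equation}
Summing by parts in \eqref{scheme} and using \eqref{norm},
\[
\begin{split}
R_s={}&f(U)\,(\bar a-a)(x)\cdot\nabla G_s(x-y)\\
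&+\sum_{k,l}F^k_l(a(x),U)\int_0^1\big[\partial_kG_s(x-y)-\partial_kG_s(x-y+\eps l-t\eps e_k)\big]\,dt .
\end{split}
\]
The first term is handled by H\"older's inequality, \eqref{abar} and $\|\nabla G_s\|_{L^1}\le Cs^{-1/2}$. For the second we use
\[
|\nabla G_s(z)-\nabla G_s(z')|\le C\,s^{-(1+\gamma)/2}\,|z-z'|^\gamma\,\big(G_{2s}(z)+G_{2s}(z')\big).
\]
This follows from the mean value theorem if $|z-z'|\le\sqrt s$, and from $|\nabla G_s|\le Cs^{-1/2}G_{2s}$ otherwise. Take the argument of each $G_{2s}$ as a new variable in place of $y$. The integral of the second term is then at most $C\eps^\gamma s^{-(1+\gamma)/2}$ times
\[
\sup_{z\in\R^d}\ \sum_{k,l}(1+|l|)^\gamma\int\Big(|F^k_l(a(x),u(x+z))|+|F^k_l(a(x),u(x+\eps l+z))|\Big)dx .
\]
This supremum is at most $CL\|a\|_{l^p}\|u\|_{l^{p^*}}$. Indeed, the part $l\ne0$ is bounded by averages over $j$ of the sums in \eqref{mom}. For $l=0$, \eqref{norm} gives $|F^k_0(a,U)|\le L|a||U|+\sum_{l\ne0}|F^k_l(a,U)|$. This proves \eqref{cons}.

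\bigskip\noindent\textbf{Step 2: the divergence term.}
By \eqref{div}, $\int T_s(x',z,U)\,dx'=\tilde f(U)\,P_sD(z)$. Integrating \eqref{TR} in its first variable therefore gives
\[
f(U)\,\dv P_s\bar a(z)=\tilde f(U)\,P_sD(z)-\int R_s(x',z,U)\,dx' .
\]
Subtract the cases $U=u(x)$ and $U=u(y)$, and insert the result in the definition of $B_s$. Since $G_s*G_s=G_{2s}$, the main part is at most $L\|D\|_{l^\infty}E_s(u)$. The two errors are averages of \eqref{cons} over $\zeta=x-z$ and $\zeta=y-z$. Hence
\begin{equation}\label{Bbound}
|B_s|\le L\|D\|_{l^\infty}E_s(u)+2\eta(s).
\end{equation}

\bigskip\noindent\textbf{Step 3: doubling of variables.}
This is the discrete Kruzhkov argument \cite{Kr,CM}, in the symmetric form of \cite{BJ19}. Put
\[
\Sigma(x,y)=\sum_l\big|b_l\big(a(x-\eps l),u(x-\eps l)\big)-b_l\big(a(x-\eps l),u(y)\big)\big| .
\]
Subtract \eqref{div}, with $U=u(y)$, from the scheme at $x$. By \eqref{mono}, removing $\frac12(u(x)-u(y))$ from the term $l=0$ lowers its modulus by $\frac12|u(x)-u(y)|$. Thus
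\[
\Big|u^{n+1}(x)-\frac{u(x)+u(y)}2-\tau D(x)\tilde f(u(y))\Big|\le\Sigma(x,y)-\frac12|u(x)-u(y)| .
\]
Exchanging $x$ and $y$ and using the triangle inequality,
\begin{equation}\label{double}
\begin{split}
|u^{n+1}(x)-u^{n+1}(y)|\le{}&\Sigma(x,y)+\Sigma(y,x)-|u(x)-u(y)|\\
&+\tau L\|D\|_{l^\infty}|u(x)-u(y)|+\tau L\,|D(x)-D(y)|\,|u(y)| .
\end{split}
\end{equation}
To integrate $\Sigma$ against $G_{2s}(x-y)$, shift $x$ by $\eps l$ in the $l$-th term. By monotonicity every difference then has the sign of $u(x)-u(y)$. Using \eqref{TR} and \eqref{cons},
\[
\begin{split}
&\iint G_{2s}(x-y)\,\Sigma(x,y)\,dx\,dy-E_s(u)\\
&\qquad=\tau\iint\sgn\big(u(x)-u(y)\big)\big[T_{2s}(x,y,u(x))-T_{2s}(x,y,u(y))\big]\,dx\,dy\\
&\qquad\le-\frac\tau2A_s+2\tau\,\eta(s).
\end{split}
\]
Now integrate \eqref{double} against $G_{2s}(x-y)$. Use $-A_s\le|A_s+B_s|+|B_s|$, the bound \eqref{Bbound}, and H\"older's inequality for the last term. We obtain
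\begin{equation}\label{step}
\begin{split}
E_s(u^{n+1})\le{}&\big(1+2\tau L\|D\|_{l^\infty}\big)E_s(u)\\
&+\tau\Big(|A_s+B_s|+6\eta(s)+L\|u\|_{l^{p^*}}E_{s,p}(D)^{1/p}\Big).
\end{split}
\end{equation}

\bigskip\noindent\textbf{Step 4: summing over scales and times.}
Let $\max(\eps,\eps^\alpha)\le h\le1/2$, and integrate \eqref{step} over $[h,1]$ against $ds/s$. Proposition \ref{comm} and \eqref{abar} bound the commutator. For $\eta$, note that $\eps h^{-1/2}\le1$ and $\eps^\gamma h^{-(1+\gamma)/2}\le\eps^{\gamma-\alpha}$. For the last term use H\"older's inequality in $s$. Iterating in time gives
\begin{equation}\label{final}
\begin{split}
S_{h,1}(u^n)\le e^{2L\Lambda n\tau}\Big[S_{h,1}(u^0)&+CL\,\tau\sum_{m<n}\|u^m\|_{l^{p^*}}\Big(\|a^m\|_{d,W^{1,p}}\\
&+|\log h|^{1/p^*}S_{h,p}(D^m)^{1/p}+\eps^{\gamma-\alpha}\|a^m\|_{l^p}\Big)\Big].
\end{split}
\end{equation}
Multiply by $|\log h|^{-\theta}\le(\log2)^{-\theta}$ and apply Proposition \ref{equiv} to $u^n$, $u^0$ and $D^m$. In particular,
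\[
|\log h|^{1/p^*-\theta}\,S_{h,p}(D^m)^{1/p}\le C\,\|D^m\|_{\alpha,p,p(\theta-1/p^*)} .
\]
This bounds $|\log h|^{-\theta}Q_{h,1}(u^n)$ by the right side in Theorem \ref{main}.

If $\alpha>1$, the values $\eps^\alpha\le h<\eps$ remain. For these, $K_h(\eps j)\le2^dK_\eps(\eps j)$ when $j\ne0$, and $|\log h|^{-\theta}\le|\log\eps|^{-\theta}$. They thus reduce to the case $h=\eps$, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014), 1179--1234.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BJ13} F. Ben Belgacem, P.-E. Jabin, Compactness for nonlinear continuity equations, \emph{J. Funct. Anal.} 264 (2013), 139--168.
\bibitem{BJ19} F. Ben Belgacem, P.-E. Jabin, Convergence of numerical approximations to non-linear continuity equations with rough force fields, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 509--547; arXiv:1611.10271.
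\bibitem{BCDJ} E. Bru\'e, M. Colombo, G. De Philippis, C. J. P. Johansson, Regularity estimates in transport equations via heat flow and quantitative differentiation, arXiv:2607.13751 (2026).
\bibitem{BN} E. Bru\'e, Q.-H. Nguyen, Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields, \emph{Anal. PDE} 14 (2021), 2539--2559.
\bibitem{CM} M. G. Crandall, A. Majda, Monotone difference approximations for scalar conservation laws, \emph{Math. Comp.} 34 (1980), 1--21.
\bibitem{CD} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
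\bibitem{HS} L. Huysmans, A. R. Said, A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields, arXiv:2402.11642.
\bibitem{JZ} P.-E. Jabin, D. Zhou, Discretizing advection equations with rough velocity fields on non-cartesian grids, arXiv:2211.06311.
\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.
\bibitem{Le} F. L\'eger, A new approach to bounds on mixing, \emph{Math. Models Methods Appl. Sci.} 28 (2018), 829--849.
\bibitem{MS} D. Meyer, C. Seis, Propagation of regularity for transport equations. A Littlewood--Paley approach, arXiv:2203.10860.
\bibitem{NT} F. Nazarov, S. Treil, The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis, \emph{St. Petersburg Math. J.} 8 (1997), 721--824.
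\bibitem{PV} S. Petermichl, A. Volberg, Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular, \emph{Duke Math. J.} 112 (2002), 281--305.
\bibitem{SS} A. Schlichting, C. Seis, Convergence rates for upwind schemes with rough coefficients, \emph{SIAM J. Numer. Anal.} 55 (2017), 812--840.
\bibitem{SSS} A. Seeger, C. K. Smart, B. Street, Multilinear singular integral forms of Christ--Journ\'e type, \emph{Mem. Amer. Math. Soc.} 257 (2019), no. 1231.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
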